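\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\epsilon}
\newcommand{\Philin}{\Phi_{\mathsf{LIN}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator*{\argmax}{argmax}

\title{The Query Complexity of Expected Variational Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
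Expected variational inequalities (EVIs) relax variational inequalities in the way that correlated equilibria relax Nash equilibria. Zhang et al.\ (2025) proved that, under linear deviations, they can be solved in time $\poly(d,\log(1/\eps))$ for any bounded operator. We determine how many evaluations of the operator this takes. We give a deterministic polynomial-time algorithm that uses $O(d^2\log(d/\eps))$ evaluations on a well-rounded set, down from $O(d^4\log(d/\eps))$, and we prove that this is optimal: for $\eps\le 1/\poly(d)$, every randomized algorithm needs $\Omega(d^2\log(1/\eps))$ evaluations, on every such set and even for $1$-Lipschitz operators. For the worst subset of the unit ball, the complexity is $\Theta(d^2\log(1/\eps))$ as soon as $\eps\le d^{-1/2-\delta}$. It is $d/\eps^2$, up to logarithmic factors, from $\eps=d^{-1/2}$ to inverse polylogarithmic precision, and the best dimension-free bound is exponential in a power of $1/\eps$. We also obtain a tight bound for linear correlated equilibria in concave games.
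\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Variational inequalities (VIs)} are a common language for stationary points, Nash equilibria and market equilibria. Given a convex compact set $\cX\subset\R^d$ and an operator $F:\cX\to\R^d$, one seeks $x\in\cX$ with $\ip{F(x),x'-x}\ge0$ for all $x'\in\cX$. For a general operator this takes exponentially many evaluations of $F$~\citep{HPV}. \citet{EVI} proposed the following way around that barrier.

\begin{definition}[\citealp{EVI}]\label{def:evi}
Let $\Phi$ be a set of maps from $\cX$ to $\cX$. A distribution $\mu$ on $\cX$ is an \emph{$\eps$-approximate solution of the $\Phi$-expected variational inequality ($\Phi$-EVI)} if
\[
\E_{x\sim\mu}\ip{F(x),\phi(x)-x}\ge-\eps\qquad\forall\phi\in\Phi.
\]
\end{definition}

Their main theorem concerns the set $\Philin$ of all affine maps from $\cX$ to itself, and states that $\Philin$-EVIs can be solved in time $\poly(d,\log(1/\eps))$~\citep[Theorem~4.1]{EVI}. They also show that quadratic deviations make the problem PPAD-hard.

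The polynomial is left unspecified. The algorithm runs the ellipsoid method in the $\Theta(d^2)$-dimensional space of affine maps. The standard analysis gives $O(d^4\log(d/\eps))$ iterations, each of which solves an inner convex program and may evaluate $F$. Yet a single evaluation returns $d$ real numbers, and $d+1$ evaluations determine an affine operator completely. One might therefore hope for a bound nearly linear in $d$, as in convex minimization~\citep{NY}. This leads to the question of this paper:
\begin{quote}\centering
\emph{How many evaluations of the operator does it take to solve a $\Philin$-EVI?}
\end{quote}

\subsection{Our contribution: tight bounds for linear deviations}

We normalize so that $\norm F\le1$ and $\cX$ lies in the unit ball. We write $r$ for the radius of a ball about the origin contained in $\cX$.

\paragraph{An optimal algorithm}
We solve $\Philin$-EVIs in polynomial time with $O(d^2\log(d/(r\eps)))$ evaluations of $F$ and as many oracle calls to $\cX$ (Theorem~\ref{th:upper}). The inner convex program is replaced by two linear systems, and the outer ellipsoid by Vaidya's method.

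Most of the work lies in showing that this cannot be improved. On \emph{every} such set, and for every $\eps\le(r/d)^{25}$, any randomized algorithm needs $\Omega(d^2\log(1/\eps))$ evaluations (Theorem~\ref{th:lower}). The bound holds for $1$-Lipschitz operators. It places no restriction on running time, memory, or the support of the output.

\paragraph{Every precision}
We then let $\eps$ vary freely and take the worst case over $\cX$ (Theorem~\ref{th:range}). The bound $\Theta(d^2\log(1/\eps))$ persists up to $\eps=d^{-1/2-\delta}$ for any fixed $\delta>0$, and the exponent $1/2$ is sharp. Beyond it, regret minimization is optimal up to logarithmic factors, until $\eps$ is inverse polylogarithmic in $d$. No algorithm has a dimension-free $\poly(1/\eps)$ bound, even on the Euclidean ball.

\paragraph{Games}
At high precision, a linear correlated equilibrium of a two-player concave game takes $\Theta(d^2\log(1/\eps))$ gradient evaluations (Corollary~\ref{cor:games}).

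Table~\ref{tab} summarizes these results. Proofs not given in the body are in Appendix~\ref{app:proofs}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\bf Setting & \bf Number of evaluations & \bf Reference\\\toprule
Every $\cX$, polynomial time & $O(d^2\log(d/(r\eps)))$ & Theorem~\ref{th:upper}\\
Every $\cX$, $\eps\le(r/d)^{25}$, $1$-Lipschitz $F$ & $\Omega(d^2\log(1/\eps))$ & Theorem~\ref{th:lower}\\
Worst $\cX$, $\eps\le d^{-1/2-\delta}$ & $\Theta(d^2\log(1/\eps))$ & Theorem~\ref{th:range}\\
Worst $\cX$, $d^{-1/2}\le\eps\le\log^{-26}d$ & $d/\eps^2$ up to $\mathrm{polylog}(d)$ factors & Theorem~\ref{th:range}\\
Worst $\cX$ and worst $d$ & $\exp(\eps^{-\Theta(1)})$ & Theorem~\ref{th:range}\\
Linear correlated equilibria, high precision & $\Theta(d^2\log(1/\eps))$ & Corollary~\ref{cor:games}\\\bottomrule
\end{tabular}
\caption{The query complexity of $\Philin$-EVIs.}\label{tab}
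\end{table}

\subsection{Further related work}

Our algorithm follows the \emph{ellipsoid against hope} template of \citet{PR}, in the semi-separation form of \citet{DFFPS} that \citet{EVI} use. Extracting a distribution from a cutting-plane run is also the subject of \citet{NOR}. Substituting a faster cutting-plane method for the ellipsoid is a standard step; \citet{SFJ}, for example, take it for Minty inclusions. Other recent work enlarges the set of deviations that can be handled in games, and proves hardness for unrestricted deviations~\citep{Frontier,ADFGSZ}. We know of no earlier lower bound for $\Philin$-EVIs that is superlinear in $d$.

The closest results concern online learning. \citet{AFFLS} show that the optimal linear swap regret over general convex sets, with losses bounded by $1$, is $\Theta(d\sqrt T)$ for $T=\Omega(d^4)$. Like ours, their lower bound uses one block of coordinates to force diverse play and a second block to exploit that diversity. It does not apply to EVIs, where the operator is fixed and the algorithm may reweight its queries afterwards. The $O(d/\eps^2)$ bound in Theorem~\ref{th:range} is the reduction of \citet{GGM} with a preconditioner in the spirit of \citet{AFFLS}; see also \citet{FP}. The dimension-free upper bound adapts the algorithm of \citet{DDFG} and \citet{PengR}, who also use trees for their online lower bounds. We claim no novelty for these two upper bounds.

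In convex optimization, superlinear lower bounds are known when memory is limited~\citep{MSSV,BZJ} or when the oracle returns a single bit~\citep{BKM}. From \citet{MSSV} we borrow the idea of hiding one problem behind a random matrix, so that progress requires many robustly independent queries. We also use hidden random directions~\citep{NY,WS}, rejection sampling from a shared list~\citep{HJMR}, and random partitions of unity, which are familiar from Lipschitz extension~\citep{LN}.

\section{Preliminaries}\label{sec:prel}

\paragraph{Notation}
We write $\norm\cdot$ for the Euclidean and spectral norms, and $\norm\cdot_F$ for the Frobenius norm. The $j$th largest singular value of $M$ is $s_j(M)$. The closed ball of radius $r$ about the origin is $\cB_r$. For a vector $e$, the vector $e_{\le j}$ keeps the first $j$ coordinates of $e$ and is zero elsewhere. As in \citet{EVI}, ``linear'' deviations include a constant term.

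Throughout, $\cX\subseteq\cB_1$ is convex and compact, $F:\cX\to\cB_1$ is measurable, and $\eps\le1/2$. The case $\cX\subseteq\cB_R$, $\norm F\le B$ follows by replacing $\eps$ with $\eps/(BR)$ and $r$ with $r/R$. An \emph{$\eps$-solution} is an $\eps$-approximate solution of the $\Philin$-EVI.

For the algorithm, $\cX$ is given by exact separation and linear optimization oracles, and we count arithmetic operations. Following \citet{EVI}, we regard these oracles as interchangeable with a membership oracle at polynomial cost~\citep{GLS}; that conversion does not involve $F$. For the lower bounds, the algorithm knows $\cX$ and sees $F$ only through evaluations at adaptively chosen points. It may output any distribution, and must succeed with probability at least $2/3$ on every operator.

\subsection{Cutting planes}

We use the following guarantee of the volumetric cutting-plane method.

\begin{theorem}[\citealp{Vaidya}]\label{th:vaidya}
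Given $D$ and $R\ge1>\delta>0$, there is a deterministic procedure that proposes points $z_1,z_2,\ldots\in\R^D$ and receives a nonzero vector $a_t$ after proposing $z_t$. It uses $\poly(D)$ arithmetic operations per round and stops after $O(D\log(DR/\delta))$ rounds. At that time, the set $\{z\in[-R,R]^D:\ip{a_t,z-z_t}\le0\ \forall t\}$ contains no ball of radius $\delta$.
\end{theorem}

\section{Faster Computation with Linear Endomorphisms}

\begin{theorem}\label{th:upper}
Suppose that $\cB_r\subseteq\cX\subseteq\cB_1$. A deterministic algorithm computes an $\eps$-solution in time $\poly(d,\log(1/(r\eps)))$ using $O(d^2\log(d/(r\eps)))$ evaluations of $F$, separation calls and linear optimization calls.
\end{theorem}

The algorithm searches for an affine map that violates Definition~\ref{def:evi} at every point queried so far. To cut off the current candidate, it uses a closed-form version of the semi-separation oracle of \citet{DFFPS}.

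\begin{lemma}\label{lem:cut}
Given any affine map $\phi(x)=Kx+c$, one can find, with $O(d^3)$ operations and at most one call to each oracle of $\cX$, either
\begin{enumerate}
\item[(i)] a point $x\in\cX$ with $\phi(x)=x$, or
\item[(ii)] a unit vector $g$ and a point $x\in\argmax_{y\in\cX}\ip{g,y}$ with $\ip{g,\phi(x)-x}\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $I-K$ is singular, take a unit vector $g$ with $g^\top(I-K)=0$ and $\ip{g,c}\ge0$. Then $\ip{g,\phi(y)-y}=\ip{g,c}\ge0$ for all $y$.

Otherwise let $x_0=(I-K)^{-1}c$, so that $\phi(y)-y=(I-K)(x_0-y)$. If $x_0\in\cX$, return it. If not, the separation oracle gives $h\ne0$ with $\ip{h,x_0-y}\ge0$ for all $y\in\cX$. Let $g$ be the normalization of $(I-K)^{-\top}h$. Again $\ip{g,\phi(y)-y}\ge0$ for all $y\in\cX$.

In both cases, one linear optimization call in direction $g$ completes (ii).
\end{proof}

In case (i) we evaluate $F(x)$ and cut with the inequality $\ip{F(x),\phi'(x)-x}\le0$ in the unknown $\phi'$. In case (ii) we cut with $\ip{g,\phi'(x)-x}\le0$, which every endomorphism satisfies. When Vaidya's method stops, one linear program turns the cuts into a solution (Appendix~\ref{app:upper}).

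\section{A Matching Lower Bound}

\begin{theorem}\label{th:lower}
Let $d$ exceed an absolute constant, let $\cB_r\subseteq\cX\subseteq\cB_1$, and let $\eps\le(r/d)^{25}$. Any randomized algorithm that finds an $\eps$-solution for every $1$-Lipschitz operator $F:\cX\to\cB_1$ needs $\Omega(d^2\log(1/\eps))$ evaluations of $F$.
\end{theorem}

In this range, Theorems~\ref{th:upper} and~\ref{th:lower} agree up to an absolute constant.

To explain the proof, write $x=(u,w,w')$ with $u,w\in\R^n$, where $w'$ holds the $d-2n$ unused coordinates. We hide a deviation of the form
\[
\phi_A(u,w,w')=(\psi(u),Au,0),
\]
where $A$ is a Gaussian matrix. If $w$ is far from $Au$, the operator returns a random direction that is slightly correlated with $w-Au$. This reveals only $O(1)$ bits about $A$. If $w$ is close to $Au$, the operator answers according to an inner problem in $u$. That problem cannot be solved without querying $\Omega(n)$ robustly independent vectors $u$. For each of them the algorithm has to know $Au$ accurately, which amounts to $\Omega(n^2\log(1/\eps))$ bits in total. The next definition records what we need from the inner problem.

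\begin{definition}\label{def:span}
Let $3\le n\le d/2$ and $\alpha,\gamma,\sigma\in(0,1]$. A \emph{spanning instance} for $\cX$ with parameters $(n,k,\alpha,\gamma,\sigma,T_0)$ is a random pair consisting of an affine map $\psi:\R^n\to\R^n$ and a map $H:\cB_2\to\cB_1$ in $\R^n$, with the following properties.
\begin{enumerate}
\item[(S1)] If $\norm A\le\alpha$, then $\phi_A\in\Philin$ and its linear part has norm at most $1$.
\item[(S2)] For every $u\in\cB_2$, either $H(u)=0$ or $\ip{H(u),u-\psi(u)}\ge\gamma$.
\item[(S3)] Call a set of queries \emph{spanning} if $8k$ of them, with repetitions allowed, form the columns of a matrix $U$ with $s_k(U)\ge\sigma$. For any algorithm that makes at most $T_0$ queries to $H$, the probability that it receives the answer $0$ and its queries are not spanning is at most $1/10$.
\end{enumerate}
\end{definition}

The operator described above is discontinuous. Smoothing it by convolution would break the argument, because one value would then average many random directions and reveal much more about $A$. We use instead a random partition of unity in which each query meets $O(1)$ new pieces on average.

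\begin{lemma}[Smoothing]\label{lem:smooth}
Let $\rho\in(0,1/2]$. There are a finite set $P\subset\cB_2$ and random weights $\omega_p:\cB_1\to[0,1]$, for $p\in P$, such that $\sum_p\omega_p\le1$ and $\omega_p(x)=0$ whenever $\norm{x-p}>\rho$. With probability at least $0.99$, the weights sum to $1$ everywhere. Moreover, for any $G:P\to\cB_1$, the operator $F(x)=\sum_p\omega_p(x)G(p)$ satisfies the following.
\begin{enumerate}
\item[(i)] $F$ is $O(d^6/\rho^2)$-Lipschitz.
\item[(ii)] Any $T$ adaptive evaluations of $F$ can be answered with at most $2T$ evaluations of $G$ in expectation. Once a query $x$ is answered, $G$ has been evaluated at every $p$ with $\omega_p(x)>0$.
\end{enumerate}
\end{lemma}

Together these ideas turn any spanning instance into a lower bound. Below, $\tau$ is the accuracy with which $Au$ must be guessed, and $\theta$ is the correlation of the returned direction with $w-Au$.

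\begin{proposition}\label{prop:lift}
Suppose that $\cX$ has a spanning instance with parameters $(n,k,\alpha,\gamma,\sigma,T_0)$. Let $0<\theta\le1/2$, $0<\tau\le\alpha\sigma/100$ and $\zeta=\min\{\gamma,\theta\tau\}$. There is a random pair $(F,\phi_A)$, where $F:\cX\to\cB_1$ is $O(d^6/\zeta^2)$-Lipschitz and $\norm A\le\alpha$ with probability at least $0.99$, such that the following holds. If an algorithm makes $T$ evaluations of $F$ and, with probability at least $3/5$, outputs $\mu$ with
\begin{equation}\label{eq:goal}
\E_{x\sim\mu}\ip{F(x),x-\phi_A(x)}\le\zeta/200,
\end{equation}
then
\[
T+1=\Omega\left(\min\left\{T_0,\ \frac{nk}{1+n\theta^2}\,\ln\frac{\alpha\sigma}{20\tau}\right\}\right).
\]
In particular, by (S1), this bound applies to finding a $(\zeta/200)$-solution.
\end{proposition}

For Theorem~\ref{th:lower}, $\psi$ is a random constant $z$, and $H$ reveals the coordinates of $z$ one at a time. Up to small errors, the queries minus $z$ then contain a triangular matrix, and this makes them spanning (Appendix~\ref{app:lower}).

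\section{The Complexity at Every Precision}

Let $Q(d,\eps)$ be the optimal number of evaluations for finding an $\eps$-solution, in the worst case over convex compact $\cX\subseteq\cB_1\subset\R^d$ and measurable $F:\cX\to\cB_1$.

\begin{theorem}\label{th:range}
There are absolute constants $c,C>0$ such that, for all $d\ge C$ and $\eps\le c$,
\[
c\,\min\left\{d^2,\ \frac{d}{\eps^2\log^{50}d},\ 2^{c\eps^{-1/25}}\right\}\le Q(d,\eps)\le C\min\left\{d^2\log\frac1\eps,\ \frac d{\eps^2},\ \Big(\frac1\eps\Big)^{C/\eps}\right\}.
\]
Furthermore, for every fixed $\delta>0$ and all sufficiently large $d$,
\[
Q(d,\eps)=\Theta(d^2\log(1/\eps))\qquad\text{whenever }\eps\le d^{-1/2-\delta},
\]
with constants depending only on $\delta$. The upper bounds are deterministic. The lower bounds hold on $\cX=\cB_1$ with $\poly(d/\eps)$-Lipschitz operators.
\end{theorem}

The triangular instance does not suffice here. Its queries converge to $z$, so most of their singular values are polynomially small. We need an inner problem that forces the queries to take $\Omega(d)$ \emph{long} steps in independent directions.

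We obtain one from a binary counter, written as a linear system whose equations and variables are revealed in stages. At stage $t$, the only solution of the revealed system is a unit flow from the root of a binary tree to its $t$th leaf. Each new stage therefore moves the solution by a constant amount in a new direction, and yet all the revealed systems are well conditioned.

\begin{lemma}[Counter]\label{lem:counter}
Let $N=2^h$ with $h\ge1$, and let $\lambda=1/(100h^2)$. For some $m\le6N$, there are a skew-symmetric $J\in\R^{m\times m}$ with $\norm J\le1$, a unit vector $e_0$, an assignment of a \emph{stage} in $\{1,\dots,N\}$ to each coordinate, and a distinguished coordinate $y(t)$ of each stage $t$, with the following property. Let $P_t$ be the projection onto the coordinates of stage at most $t$, and let
\[
R(y)=(\lambda I+J)y-\tfrac\lambda4e_0 .
\]
If $y=P_ty$ and $\norm{P_tR(y)}\le\lambda^2$, then $y(t)\ge\lambda/2$.
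\end{lemma}

We hide each coordinate of the counter along a random direction, so that it cannot be used before it is revealed. This multiplies the dimension by $\poly(h)$. We recover that factor by attaching a small triangular instance to each leaf.

\begin{proposition}\label{prop:ball}
For each $h\ge1$ there are $n,k=\Theta(2^hh^9)$, $\alpha=\Theta(h^{-4})$ and $\sigma=\Theta(h^{-21})$ such that, in every dimension $d\ge2n$, the unit ball has a spanning instance with parameters $(n,k,\alpha,\sigma/2,\sigma,8^h)$.
\end{proposition}

Appendix~\ref{app:range} derives Theorem~\ref{th:range} from Propositions~\ref{prop:lift} and~\ref{prop:ball}.

\section{An Application to Games}

Consider a game in which two players choose $x,y\in\cX$. Each utility is concave in the player's own strategy, and the gradient in that strategy is bounded and Lipschitz with absolute constants. A query returns both utilities and both of these gradients at one profile. A distribution over profiles is an \emph{$\eps$-linear correlated equilibrium (LCE)} if neither player gains more than $\eps$ in expectation by applying an affine endomorphism of $\cX$ to their own strategy.

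\begin{corollary}\label{cor:games}
Let $d$ exceed an absolute constant, let $\cB_r\subseteq\cX\subseteq\cB_1$, and let $\eps\le(r/d)^{101}$. The deterministic and randomized query complexities of finding an $\eps$-LCE in such games are both $\Theta(d^2\log(1/\eps))$.
\end{corollary}

An LCE only guards against deviations that depend on a player's own strategy, so Theorem~\ref{th:lower} does not apply directly. We use a variant of the imitation game~\citep{MT} in which both players pay for the distance between their strategies, and we let both apply the same hidden deviation.

\section{Conclusions and Future Research}

We have shown that $\Philin$-EVIs take $\Theta(d^2\log(1/\eps))$ evaluations of the operator at high precision, and that on well-rounded sets this bound is attained in polynomial time. In the worst case over $\cX$, it gives way to the regret-minimization bound at $\eps\approx d^{-1/2}$.

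Three gaps remain. First, for $d^{-1/2-o(1)}\le\eps\le\log^{-26}d$ our bounds differ by a polylogarithmic factor, and in the dimension-free regime they differ in the power of $1/\eps$ in the exponent. We have not optimized these exponents. Second, we do not claim that the arithmetic cost of Theorem~\ref{th:upper} is optimal. Third, our hard operators are black boxes, and it is open how many evaluations structured operators need, such as those of multilinear games with many players.

\appendix

\section{Additional Preliminaries}

We use the following standard facts.
\begin{enumerate}
\item[(F1)] Singular values satisfy $s_{i+j-1}(M+M')\le s_i(M)+s_j(M')$ and $s_j(M)\le\norm M_F/\sqrt j$. They do not increase when rows are deleted. A matrix with entries in $\{0,\pm1\}$, at most $a$ nonzeros per row and at most $b$ per column has norm at most $\sqrt{ab}$.
\item[(F2)] An $n\times n$ standard Gaussian matrix has norm at most $4\sqrt n$ with probability at least $1-e^{-2n}$~\citep{DS}.
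\item[(F3)] A standard Gaussian vector in $\R^D$ lies in a given ball of radius $t\sqrt D$ with probability at most $(\sqrt e\,t)^D$. Indeed, its density is at most $(2\pi)^{-D/2}$, and the unit ball has volume at most $(2\pi e/D)^{D/2}$.
\item[(F4)] (Hoeffding) If $\nu$ is uniform in $\{\pm q^{-1/2}\}^q$ and $u$ is fixed, then $|\ip{\nu,u}|>\kappa\norm u$ with probability at most $2e^{-q\kappa^2/2}$.
\item[(F5)] On a convex compact set of diameter at most $2$, with linear losses of norm at most $B$, projected gradient descent with step size $2/(B\sqrt T)$ has regret at most $2B\sqrt T$ over $T$ rounds~\citep{Zink}.
\end{enumerate}

\section{Omitted Proofs}\label{app:proofs}

\subsection{Proof of Theorem~\ref{th:upper}}\label{app:upper}

Let $D=d(d+1)$ and $\delta=\eps r/4$. Identify an affine map with $(K,c)\in\R^D$. If $\phi\in\Philin$, then $\norm c\le1$ and $\norm{Kx}=\frac12\norm{\phi(x)-\phi(-x)}\le1$ for $x\in\cB_r$. So $\Philin$ lies in the cube $\mathcal C=[-1/r,1/r]^D$.

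Run Theorem~\ref{th:vaidya} with outer radius $2/r$ and inner radius $\delta/2$. When it proposes $\phi_t$, apply Lemma~\ref{lem:cut} to obtain $x_t$. Put $f_t=F(x_t)$ in case (i) and $f_t=g$ in case (ii). If $f_t=0$, output the point mass at $x_t$. Otherwise define
\[
\ell_t(\phi)=\ip{f_t,\phi(x_t)-x_t}.
\]
This is an affine function of $\phi$ with $\ell_t(\phi_t)\ge0$. Its gradient $f_t(x_t,1)^\top$ is nonzero and has norm at most $\sqrt2$. Pass that gradient to the procedure. The retained halfspace contains $\{\ell_t\le0\}$.

Suppose that, at termination, some $\phi\in\mathcal C$ had $\ell_t(\phi)\le-\delta$ for all $t$. Then the ball of radius $\delta/2$ about $\phi$ would lie in $[-2/r,2/r]^D$ and satisfy every cut, contradicting Theorem~\ref{th:vaidya}. By the minimax theorem, there is therefore a probability vector $(\lambda_t)$ with
\begin{equation}\label{eq:cert}
\sum_t\lambda_t\ell_t(\phi)\ge-\delta\qquad\forall\phi\in\mathcal C.
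\end{equation}
The minimum of an affine function over $\mathcal C$ is its constant term minus $1/r$ times the $\ell_1$ norm of its gradient. So $(\lambda_t)$ can be found by a linear program of polynomial size.

Let $S$ be the set of rounds of type (i), and let $p=\sum_{t\in S}\lambda_t$. For the zero map we have $\ell_t(0)\le1$ if $t\in S$, and $\ell_t(0)=-\max_{y\in\cX}\ip{f_t,y}\le-r$ if $t\notin S$. Thus \eqref{eq:cert} gives $p-(1-p)r\ge-\delta$, and so $p\ge r/4$.

If $\phi\in\Philin$ and $t\notin S$, then $\ell_t(\phi)\le0$, because $\phi(x_t)\in\cX$. Hence the distribution with mass $\lambda_t/p$ at $x_t$, for $t\in S$, satisfies Definition~\ref{def:evi} with error $\delta/p\le\eps$. There are $O(d^2\log(d/(r\eps)))$ rounds, and each makes at most one call of each kind. \qed

\subsection{Proof of Lemma~\ref{lem:smooth}}

Let $s=\rho/\sqrt d$. For $j=0,\dots,d$, tile $\R^d$ by half-open cubes of side $s$ with vertex set $s(\mathbb Z^d+\frac j{d+1}\mathbf 1)$. Let $C_j(x)$ be the cube of the $j$th tiling that contains $x$, and let $\Delta_j(x)$ be the distance from $x$ to its boundary. Each coordinate of $x$ is at distance less than $s/(2d+2)$ from at most one multiple of $s/(d+1)$. There are $d$ coordinates and $d+1$ tilings, so
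\begin{equation}\label{eq:deep}
\max_j\Delta_j(x)\ge s/(2d+2).
\end{equation}

Let $P$ be the set of centers of the cubes that meet $\cB_1$. There are at most $M=(d+1)(2/s+2)^d$ such cubes. Put
\[
N_{\max}=\lceil(d+1)\ln(100M)\rceil=O(d^2\log(d/\rho)),\qquad \eta=\frac{s}{(2d+2)N_{\max}}.
\]
Give each cube $C$ an independent geometric variable $N_C\in\{1,2,\dots\}$ with success probability $1/(d+1)$, and define
\[
a_j(x)=\min\{1,\max\{0,\ \Delta_j(x)/\eta-N_{C_j(x)}+1\}\}.
\]
At $x$, the center $p_j(x)$ of $C_j(x)$ receives weight $a_j(x)\prod_{i<j}(1-a_i(x))$. All other centers receive weight zero. The weights sum to $1-\prod_j(1-a_j(x))$. With probability at least $0.99$, every relevant cube has $N_C\le N_{\max}$. In that case \eqref{eq:deep} gives some $a_j(x)=1$ at every $x$, and the weights sum to $1$.

\paragraph{Proof of (i)}
We have $0\le a_j\le\Delta_j/\eta$. If $x$ and $y$ lie in different cubes of the $j$th tiling, then $\Delta_j(x)+\Delta_j(y)\le\norm{x-y}$. It follows that $a_j$ and $x\mapsto a_j(x)G(p_j(x))$ are both $(1/\eta)$-Lipschitz. So $F$ is a sum of $d+1$ products, each of at most $d+1$ factors that are bounded by $1$ and $(1/\eta)$-Lipschitz. Its Lipschitz constant is at most
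\[
(d+1)^2/\eta=O(d^{11/2}\rho^{-1}\log(d/\rho))=O(d^6/\rho^2).
\]

\paragraph{Proof of (ii)}
To \emph{open} a cube $C$ means to read $N_C$ and evaluate $G$ at its center. To answer a query $x$, scan $j=0,1,\dots,d$, and stop at the first $j$ with $a_j(x)=1$. If $C=C_j(x)$ is unopened, let $\ell=\lceil\Delta_j(x)/\eta\rceil$ and test whether $N_C\le\ell$. This is equivalent to $a_j(x)>0$. If it holds, open $C$. This procedure computes $F(x)$ and opens every cube of positive weight.

If $N_C<\ell$, then $a_j(x)=1$ and the scan stops. So each query opens at most one cube of this kind. Every other opening has $N_C=\ell$. For an unopened cube, the history gives only a lower bound on $N_C$. By memorylessness, $N_C=\ell$ then has conditional probability at most $1/(d+1)$. A query scans at most $d+1$ cubes, so it opens at most $2$ in expectation. \qed

\subsection{Proof of Proposition~\ref{prop:lift}}

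\paragraph{The operator}
Let $\rho=\zeta/4$, and take $P$ from Lemma~\ref{lem:smooth}. Draw the following independently:
\begin{itemize}
\item the spanning instance $(\psi,H)$ and the weights of Lemma~\ref{lem:smooth};
\item a matrix $A=\frac\alpha{4\sqrt n}\Gamma$, where $\Gamma$ is $n\times n$ standard Gaussian;
\item for each $p\in P$, an infinite list of independent vectors distributed as $\xi/(3\sqrt n)$, where $\xi$ is standard Gaussian in $\R^n$.
\end{itemize}
By (F2), $\norm A\le\alpha$ with probability at least $0.99$.

Say that $p=(u,w,w')$ \emph{passes} if $\norm{w-Au}\le\tau$. In that case set $G(p)=(H(u),0,0)$, and give $p$ the \emph{index} $0$. Otherwise set $G(p)=(0,g,0)$, where $g$ is the first vector in the list of $p$ with
\[
\norm g\le1\quad\text{and}\quad\ip{g,w-Au}\ge\theta\norm{w-Au}.
\]
The index of $p$ is then the position of $g$ in the list.

Put $t=3\theta\sqrt n$. A list entry qualifies if the component of $\xi$ along $w-Au$ lies in $[t,t+1]$ and the rest of $\xi$ has squared norm at most $2n$, since $(t+1)^2+2n\le9n$. So each entry qualifies with probability at least
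\begin{equation}\label{eq:accept}
\tfrac12(2\pi)^{-1/2}e^{-(t+1)^2/2}\ge e^{-3-9n\theta^2}.
\end{equation}
Let $F$ be the smoothing of $G$ given by Lemma~\ref{lem:smooth}.

\paragraph{A solution reveals a zero of $G$}
By (S2) and the construction, $\ip{G(p),p-\phi_A(p)}\ge\zeta$ whenever $G(p)\ne0$. Suppose that $\norm A\le\alpha$ and that the weights sum to $1$. By (S1), the map $x\mapsto x-\phi_A(x)$ is $2$-Lipschitz. So $\ip{G(p),x-\phi_A(x)}\ge\zeta/2$ whenever $G(p)\neq0$ and $\norm{x-p}\le\rho$. It follows that $\ip{F(x),x-\phi_A(x)}$ is nonnegative everywhere, and is at least $\zeta/2$ unless $G(p)=0$ for some $p$ with $\omega_p(x)>0$. If $\mu$ satisfies \eqref{eq:goal}, Markov's inequality shows that a sample $x\sim\mu$ has such a $p$ with probability at least $0.99$.

Now run the given algorithm, and make one more query at a sample from its output. Answer all queries as in Lemma~\ref{lem:smooth}(ii), and stop if this requires more than $T'=200(T+1)$ evaluations of $G$. That happens with probability at most $0.01$. We obtain an algorithm $\mathcal A$ that queries $G$ at no more than $T'$ distinct points, and that finds a zero of $G$ with probability at least $3/5-0.04>1/2$. The weights are part of the internal randomness of $\mathcal A$.

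We may assume $T'\le T_0$, since otherwise we are done. By sampling $A$ and the lists itself, $\mathcal A$ becomes an algorithm for $H$, whose queries are the $u$-parts of the passing queries. A zero of $G$ is a passing point with $H(u)=0$. By (S3), the $u$-parts of the passing queries are spanning with probability at least $0.4$.

\paragraph{There are few transcripts}
Let $I_1,\dots,I_{T'}$ be the indices of the points queried by $\mathcal A$, padded with zeros. Each new point has a fresh list. By \eqref{eq:accept} and Jensen's inequality, $\E\ln(I_i+2)\le4+9n\theta^2$. Call a sequence \emph{short} if
\[
\sum_i\ln(I_i+2)\le\Lambda:=100\,T'(4+9n\theta^2).
\]
The observed sequence is short with probability at least $0.99$. Since $\sum_{j\ge0}(j+2)^{-2}<1$, the products $\prod_i(I_i+2)^{-2}$ sum to at most $1$ over all sequences. Hence there are at most $e^{2\Lambda}$ short sequences.

\paragraph{Each spanning transcript is unlikely}
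Condition on all randomness except $A$. The sequence of indices then determines all queries and answers of $\mathcal A$. Fix a sequence whose passing queries are spanning. Choose $8k$ of them whose $u$-parts form a matrix $U$ with $s_k(U)\ge\sigma$, and let $W$ be the matrix of their $w$-parts. This sequence can occur only if $\norm{AU-W}_F\le\tau\sqrt{8k}$.

The singular value decomposition gives matrices $V_1,V_2$, each with $k$ orthonormal columns, and a diagonal matrix $\Sigma\succeq\sigma I$, such that $UV_2=V_1\Sigma$. The last event therefore implies
\[
\norm{\Gamma V_1-\tfrac{4\sqrt n}{\alpha}WV_2\Sigma^{-1}}_F\le\frac{4\sqrt8\,\tau}{\alpha\sigma}\sqrt{nk}.
\]
The matrix $\Gamma V_1$ is standard Gaussian in $\R^{nk}$, and $4\sqrt{8e}<20$. By (F3), this has probability at most $(20\tau/(\alpha\sigma))^{nk}$.

Summing over short sequences and removing the conditioning gives
\[
0.39\le e^{2\Lambda}\Big(\frac{20\tau}{\alpha\sigma}\Big)^{nk}.
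\]
Thus $2\Lambda\ge nk\ln\frac{\alpha\sigma}{20\tau}-1\ge\frac12nk\ln\frac{\alpha\sigma}{20\tau}$, which is the claimed bound. \qed

\subsection{Proof of Theorem~\ref{th:lower}}\label{app:lower}

We state the triangular argument in a form that also serves for Proposition~\ref{prop:ball}. Let $Np=16k$ with $N\le k$, and write $\ell(j)=\lceil j/p\rceil$. Let $z_1,\dots,z_{16k}$ be independent and uniform in $[-a,a]$. Define $Z\in\R^{16k\times N}$ by $(Zy)_j=z_jy_{\ell(j)}$. Its columns have disjoint supports, so $\norm Z\le a\sqrt p$.

\begin{lemma}\label{lem:tri}
Let $b>0$, $\sigma=(ab)^2/400000$ and $\gamma\le\sigma/2$. For each $j\le16k$, let $(v^j,y^j)\in\R^{16k}\times\R^N$ be a random pair that may be undefined. Suppose that this pair, including whether it is defined, is independent of $z_j$. Suppose also that whenever it is defined, $e^j=v^j-Zy^j$ satisfies
\[
\norm{e^j}\le3,\qquad\norm{e^j_{\le j-1}}\le\gamma,\qquad|y^j_{\ell(j)}|\ge b.
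\]
Then the probability that all pairs are defined and the vectors $v^j$ are not spanning is at most $0.01$.
\end{lemma}

\begin{proof}
Let $\delta=ab/200$, so that $\sigma=\delta^2/10$. Call $j$ \emph{bad} if its pair is defined and $|e^j_j|\le\delta$. By independence, this has probability at most $\delta/(ab)=1/200$. With probability at least $0.99$, at most $8k$ indices are bad. Assume that this holds and that all pairs are defined.

Choose $8k$ indices that are not bad. Let $U$ and $M$ be the corresponding principal submatrices of $[v^1\cdots v^{16k}]$ and $[e^1\cdots e^{16k}]$. Then $U-M$ has rank at most $N\le k$. Write $M=L+E$, with $L$ lower triangular and $E$ strictly upper triangular.

The columns of $E$ have norm at most $\gamma$, so $s_{2k}(E)\le2\gamma$ by (F1). Next, $\norm L_F^2\le72k$. By the AM--GM inequality, the $4k$ largest singular values of $L$ have product at most $18^{2k}$. Hence
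\[
\delta^{8k}\le|\det L|\le18^{2k}s_{4k}(L)^{4k},
\]
which gives $s_{4k}(L)\ge\delta^2/\sqrt{18}\ge2\sigma$. By (F1),
\[
2\sigma\le s_{4k}(L)\le s_k(U)+s_{k+1}(M-U)+s_{2k}(E)\le s_k(U)+2\gamma .
\]
So $s_k(U)\ge\sigma$, and restoring the deleted rows preserves this.
\end{proof}

\paragraph{The spanning instance}
Let $k=\lfloor d/32\rfloor$, $n=16k$, $\alpha=r/2$ and $a=r/(2\sqrt n)$. Let $\sigma=a^2/400000=\Theta(r^2/d)$, and take any $0<\gamma\le\sigma/2$. Draw $z$ uniformly from $[-a,a]^n$ and let $\psi\equiv z$. Given $u$, put $e=u-z$, and let $j$ be the least index with $\norm{e_{\le j}}>\gamma$. Set $H(u)=e_{\le j}/\norm{e_{\le j}}$. If there is no such index, set $H(u)=0$.

If $\norm A\le\alpha$, then $\phi_A$ maps $\cB_1$ into $\cB_r$, and its linear part has norm at most $1/2$. This gives (S1). Property (S2) is immediate.

For (S3), let $v^j$ be the first query $u$ with $\norm{(u-z)_{\le j-1}}\le\gamma$. All earlier answers depend only on $z_1,\dots,z_{j-1}$, and so does this condition. Hence $v^j$ is independent of $z_j$. If some answer is $0$, then every $v^j$ is defined. Lemma~\ref{lem:tri}, with $N=1$, $p=n$ and $y^j=b=1$, gives (S3) with $T_0=\infty$.

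\paragraph{The parameters}
Apply Proposition~\ref{prop:lift} with $\gamma=\eps^{1/4}$, $\theta=n^{-1/2}$ and $\tau=\eps^{1/4}\sqrt n$, so that $\zeta=\eps^{1/4}$. Let $L=\Theta(d^6\eps^{-1/2})\ge1$ be the resulting bound on the Lipschitz constant. For $\eps\le(r/d)^{25}$ and $d$ large enough,
\[
\gamma\le\frac\sigma2,\qquad\frac{\alpha\sigma}{20\tau}=\Theta(r^3d^{-3/2}\eps^{-1/4})\ge\eps^{-1/8}\ge5,\qquad L\eps\le\frac\zeta{200}.
\]
The operator $\tilde F=F/L$ is $1$-Lipschitz and maps into $\cB_1$. Any $\mu$ with
\begin{equation}\label{eq:single}
\E_{x\sim\mu}\ip{\tilde F(x),x-\phi_A(x)}\le\eps
\end{equation}
satisfies \eqref{eq:goal}. So achieving \eqref{eq:single} with probability $3/5$ takes $\Omega(nk\log(1/\eps))=\Omega(d^2\log(1/\eps))$ evaluations. An algorithm for $\eps$-solutions achieves it with probability at least $2/3-0.01$. \qed

\subsection{Proof of Lemma~\ref{lem:counter}}

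Take a complete binary tree of depth $h$, with leaves $1,\dots,N$ from left to right. A node $I$ whose leaves are $a,\dots,b$ is \emph{entered} at stage $a$ and \emph{closed} at stage $b+1$. Denote its children by $I0$ and $I1$. We define a matrix $B$ through its variables and rows, omitting everything of stage $N+1$.
\begin{itemize}
\item Each node $I$ has a flow variable $f_I$, of the stage at which $I$ is entered.
\item Each internal node $I$ has a slack variable $o_I$, of the stage at which $I$ is closed.
\item The \emph{source row} is $f_{\rm root}$, of stage $1$.
\item Each internal node $I$ has a \emph{balance row} $f_I-f_{I0}-f_{I1}-o_I$, of the stage at which $I$ is entered.
\item Each node $I$ has a \emph{blocking row} $f_I$, of the stage at which $I$ is closed.
\end{itemize}
There are at most $3N$ variables. Each row has at most $4$ nonzeros and each column at most $3$, so $\norm B\le4$ by (F1).

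Let $B_t$ be the submatrix of rows and variables of stage at most $t$. The nodes entered by stage $t$ are the closed nodes and the $h+1$ nodes on the path to leaf $t$. Each closed node contributes as many rows as variables. The path contributes $h+1$ variables, matched by $h$ balance rows and the source row. So $B_t$ is square.

We solve $B_t(f,o)=\beta$ for an arbitrary right-hand side $\beta$, in three steps.
\begin{enumerate}
\item The flows of the closed nodes are read from their blocking rows. They have total norm at most $\norm\beta$.
\item The children of a closed node are closed, so each slack is determined by its balance row. It is a signed sum of four entries of $\beta$, and each entry is used by at most two slacks. The slacks have total norm at most $\sqrt8\norm\beta$.
\item The flows on the path are determined from the root downwards, because the sibling of a path node is either closed or not yet entered. Each is a signed sum of at most $2h+1$ distinct entries of $\beta$. Their total squared norm is at most $(h+1)(2h+1)\norm\beta^2\le6h^2\norm\beta^2$.
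\end{enumerate}
Hence $B_t$ is invertible and $\norm{B_t^{-1}}\le\sqrt{6h^2+9}\le4h$.

Index $\R^m$ by the variables followed by the rows, so that $m\le6N$. Let
\[
J=\frac14\begin{pmatrix}0&-B^\top\\B&0\end{pmatrix}.
\]
Let $e_0$ be the basis vector of the source row, and let $y(t)$ be the coordinate of the flow at leaf $t$. The principal submatrix $J_t$ on stages at most $t$ is skew-symmetric, with $\norm{J_t^{-1}}\le16h$. Since $\norm{(\lambda I+J_t)y}^2=\lambda^2\norm y^2+\norm{J_ty}^2$, we also have $\norm{(\lambda I+J_t)^{-1}}\le16h$.

Let $\pi$ equal $1$ on the flow variables of the path to leaf $t$, and $0$ elsewhere. Then $J_t\pi=e_0/4$. If $y=P_ty$, it follows that $(\lambda I+J_t)(y-\lambda\pi)=P_tR(y)-\lambda^2\pi$. If also $\norm{P_tR(y)}\le\lambda^2$, then
\[
\norm{y-\lambda\pi}\le16h\lambda^2(1+\sqrt{h+1})\le48h^2\lambda^2\le\lambda/2.
\]
Since $\pi(t)=1$, we conclude that $y(t)\ge\lambda/2$. \qed

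\subsection{Proof of Proposition~\ref{prop:ball}}

We use the notation of Lemma~\ref{lem:counter}. Set
\[
\kappa=\frac{\lambda^2}8,\quad q=\lceil2\kappa^{-2}\ln(1200N^4)\rceil,\quad p=16q,\quad k=Nq,\quad n=mq+16k,
\]
\[
\alpha=\frac{\lambda^2}{16},\quad a=\frac\alpha{\sqrt p},\quad b=\frac\lambda2,\quad\sigma=\frac{(ab)^2}{400000},\quad\gamma=\frac\sigma2.
\]
Then $q=\Theta(h^9)$, $16k\le n\le22k$, $\alpha=\Theta(h^{-4})$ and $\sigma=\Theta(h^{-21})$.

\paragraph{The instance}
Write $u=(u',v)$, where $u'=(u'_1,\dots,u'_m)\in(\R^q)^m$ and $v\in\R^{16k}$. Draw independent uniform \emph{keys} $\nu_1,\dots,\nu_m\in\{\pm q^{-1/2}\}^q$. The stage of $\nu_i$ is that of coordinate $i$. Define the isometric embedding $Vy=(y_1\nu_1,\dots,y_m\nu_m)$. Independently, draw $Z$ as in Appendix~\ref{app:lower}. Given $u$, write
\[
y=V^\top u',\qquad\bar y=(y(1),\dots,y(N)),\qquad e=v-Z\bar y.
\]
The hidden map is
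\[
\psi(u)=\Big(u'-\tfrac\lambda2\big(\lambda u'+VJV^\top u'-\tfrac\lambda4Ve_0\big),\ Z\bar y\Big).
\]

To define $H(u)$, let $\hat y_i=y_i$ if $|y_i|>\kappa\norm{u'_i}$, and $\hat y_i=0$ otherwise. Let $t$ be the least stage with $\norm{P_tR(\hat y)}>\lambda^2$. If there is none, let $t=N+1$.
\begin{enumerate}
\item[(a)] If some $j\le(t-1)p$ has $\norm{e_{\le j}}>\gamma$, take the least one and set $H(u)=(0,e_{\le j}/\norm{e_{\le j}})$.
\item[(b)] Otherwise, if $t\le N$, set $H(u)=(VP_tR(\hat y)/\norm{P_tR(\hat y)},0)$.
\item[(c)] Otherwise, set $H(u)=0$.
\end{enumerate}

\paragraph{Property (S1)}
The matrix $VJV^\top$ is skew-symmetric with norm at most $1$. So the linear part of the first component of $\psi$ has norm at most
\[
\sqrt{(1-\lambda^2/2)^2+\lambda^2/4}\le1-\lambda^2/4.
\]
Its constant term has norm $\lambda^2/8$. Also $\norm Z\le\alpha$. If $\norm A\le\alpha$ and $\norm x\le1$, we get $\norm{\phi_A(x)}\le1-\lambda^2/8+2\alpha=1$. The linear part of an affine endomorphism of $\cB_1$ has norm at most $1$.

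\paragraph{Property (S2)}
In case (a), $\ip{H(u),u-\psi(u)}=\norm{e_{\le j}}>\gamma$. In case (b), we have $\norm{y-\hat y}\le\kappa\norm{u'}\le2\kappa$, and so $\norm{R(y)-R(\hat y)}\le4\kappa=\lambda^2/2$. Therefore
\[
\ip{H(u),u-\psi(u)}=\frac\lambda2\Big\langle\frac{P_tR(\hat y)}{\norm{P_tR(\hat y)}},R(y)\Big\rangle\ge\frac\lambda2\Big(\lambda^2-\frac{\lambda^2}2\Big)\ge\gamma.
\]

\paragraph{Property (S3)}
Run an algorithm with at most $N^3=8^h$ queries against the following \emph{idealized oracle}. It keeps a \emph{level} $\ell$, initially $0$. It answers as $H$ does, except that it first sets $\hat y_i=0$ for all coordinates of stage greater than $\ell$. It raises the level by one after each answer of type (b) with $t=\ell+1$.

Every query has $t\le\ell+1$. This is clear if $\ell=N$. If $\ell<N$ and $t>\ell+1$, then Lemma~\ref{lem:counter} at stage $\ell+1$ gives $\hat y(\ell+1)\ge\lambda/2$, whereas that coordinate was set to zero.

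It follows that, at level $\ell$, the value of $t$ and the type of the answer depend on the keys only through those of stage at most $\ell$. So does the answer itself, unless it raises the level. Hence the queries made at levels below the stage of $\nu_i$ are independent of $\nu_i$. By (F4), the probability that one of them has $|y_i|>\kappa\norm{u'_i}$, for some $i$, is at most
\[
N^3\cdot6N\cdot2e^{-q\kappa^2/2}\le0.01.
\]
Outside this event, the idealized run coincides with the run against $H$.

It remains to analyze the idealized run. Say that a query \emph{tests} $j$ if $j\le(t-1)p$ and $\norm{e_{\le j-1}}\le\gamma$. Whether a query tests $j$ does not depend on $z_j$. If it does not test $j$, then neither its answer nor the new level depends on $z_j$. Let $(v^j,y^j)$ be the values of $(v,\bar y)$ at the first query that tests $j$. This pair is independent of $z_j$, and $\norm{v^j-Zy^j}\le2+2\alpha\le3$.

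Consider that first query. We have $\ell(j)\le t-1\le\ell$. The level can rise beyond $\ell(j)$ only through a query that tests $j$, so also $\ell\le\ell(j)$. Thus $\ell=\ell(j)=t-1$, and hence $\norm{P_\ell R(\hat y)}\le\lambda^2$. Lemma~\ref{lem:counter} gives $\hat y(\ell)\ge\lambda/2$. A nonzero coordinate of $\hat y$ equals that of $y$, so $y^j_{\ell(j)}\ge b$.

A query with answer $0$ tests every $j$. By Lemma~\ref{lem:tri}, the probability that the idealized run receives the answer $0$ without spanning queries is at most $0.01$. For the true run it is therefore at most $0.02$. \qed

\subsection{Proof of Theorem~\ref{th:range}}\label{app:range}

\paragraph{Lower bounds}
Let $h_d$ be the largest $h$ for which $2n\le d$ in Proposition~\ref{prop:ball}. For $h=h_d$ we have $n,k=\Theta(d)$ and $h=\Theta(\log d)$.

Take $h=\min\{h_d,\lfloor c_0\eps^{-1/25}\rfloor\}$, $\tau=\alpha\sigma/100=\Theta(h^{-25})$ and $\theta=200\eps/\tau$. For a small enough absolute constant $c_0$, we have $\theta\le1/2$. Since $\tau\le\gamma$, we get $\zeta=200\eps$. As $nk=O(8^h)$, Proposition~\ref{prop:lift} gives
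\[
Q(d,\eps)+1=\Omega(\min\{n^2,n/\theta^2\}).
\]
The right-hand side is $\Omega(n)$, and $n$ is large when $d$ and $1/\eps$ are. So the additive $1$ can be dropped. If $h=h_d$, the bound is $\Omega(\min\{d^2,d/(\eps^2\log^{50}d)\})$. Otherwise it is $\Omega(2^h)=2^{\Omega(\eps^{-1/25})}$.

Now fix $\delta>0$ and let $\eps\le d^{-1/2-\delta}$. If $\eps\le d^{-25}$, apply Theorem~\ref{th:lower} with $r=1$. Otherwise take $h=h_d$, $\theta=n^{-1/2}$ and $\tau=200\eps\sqrt n\le200d^{-\delta}$. For large $d$ we have $\alpha\sigma/(20\tau)\ge d^{\delta/2}\ge5$, and again $\zeta=200\eps$. Since $8^h=d^{3-o(1)}$, Proposition~\ref{prop:lift} gives $Q(d,\eps)=\Omega(\delta d^2\log d)=\Omega(\delta d^2\log(1/\eps))$.

\paragraph{The bound $O(d/\eps^2)$}
We may assume that $\cX$ is full-dimensional, by passing to its affine hull. Write $\tilde x=(x,1)$. By the theorem of \citet{KW}, there is a distribution $\pi$ on $\cX$ such that $\Sigma=\E_\pi\tilde x\tilde x^\top$ is invertible and $\tilde x^\top\Sigma^{-1}\tilde x\le d+1$ for all $x\in\cX$.

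Equip the affine maps with the inner product $\E_{x\sim\pi}\ip{\phi(x),\phi'(x)}$. Then $\Philin$ lies in the unit ball. For $x\in\cX$, the functional $\phi\mapsto\ip{F(x),\phi(x)}$ has norm $\norm{F(x)}\,(\tilde x^\top\Sigma^{-1}\tilde x)^{1/2}\le\sqrt{d+1}$. Run projected gradient descent on $\Philin$. In round $t$, use this functional at a fixed point $x_t$ of the current map. By (F5),
\[
\sum_{t\le T}\ip{F(x_t),x_t-\phi(x_t)}\le2\sqrt{(d+1)T}\qquad\forall\phi\in\Philin.
\]
The uniform distribution on the $x_t$ is an $\eps$-solution once $T\ge4(d+1)/\eps^2$.

\paragraph{The bound $O(d^2\log(1/\eps))$}
By John's theorem, $\cX=M\cX'+x_0$ for some invertible $M$ and some $\cX'$ with $\cB_{1/d}\subseteq\cX'\subseteq\cB_1$. Necessarily $\norm M\le d$. The problem is equivalent to the $\Philin$-EVI on $\cX'$ with operator $x'\mapsto M^\top F(Mx'+x_0)$, which is bounded by $d$. Theorem~\ref{th:upper} solves it with $O(d^2\log(d/\eps))$ evaluations. This is $O(d^2\log(1/\eps))$ if $\eps\le d^{-1/2}$. For larger $\eps$, the previous bound is already $O(d^2)$.

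\paragraph{The dimension-free bound}
Let $m=\lceil4/\eps\rceil$, $M=\lceil16/\eps^2\rceil$ and $T=M^m$. Run $m$ copies of projected gradient descent on $\cX$. Copy $j$ keeps its point $x_{j,t}$ fixed on consecutive blocks of $M^{m-j}$ rounds. It takes one step after each block, using the average loss vector of that block, and it restarts after every $M$ blocks. In round $t$, query $x_t=\frac1m\sum_jx_{j,t}$, and give every copy the loss vector $F(x_t)$.

Fix $\phi\in\Philin$. Between two restarts of copy $j+1$, the point $\phi(x_{j,t})\in\cX$ is constant. By (F5), the time average of $\ip{F(x_t),x_{j+1,t}-\phi(x_{j,t})}$ is at most $2/\sqrt M$. Since $\phi$ is affine,
\[
x_t-\phi(x_t)=\frac1m\sum_{j<m}\big(x_{j+1,t}-\phi(x_{j,t})\big)+\frac1m\big(x_{1,t}-\phi(x_{m,t})\big).
\]
So the uniform distribution on the $x_t$ has error at most $2/\sqrt M+2/m\le\eps$. \qed

\subsection{Proof of Corollary~\ref{cor:games}}

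For the upper bound, apply Theorem~\ref{th:upper}, after rescaling, to $\cX\times\cX$ with the negated gradients as the operator. By concavity, an $\eps$-solution is an $\eps$-LCE~\citep[Example~5.2]{EVI}.

For the lower bound, let $\eta=\eps^{1/4}$. For large $d$ we have $8\eta\le(r/d)^{25}$. Let $(\tilde F,\phi_A)$ be the instance of Appendix~\ref{app:lower} for precision $8\eta$, and define
\[
u_1(x,y)=-\eta\ip{\tilde F(y),x}-\tfrac12\norm{x-y}^2,\qquad u_2(x,y)=-\tfrac12\norm{x-y}^2.
\]
This game is of the required type, and a query to it costs one evaluation of $\tilde F$.

Suppose that $\norm A\le\alpha$. Then $\phi_A\in\Philin$, and its linear part has norm at most $1/2$. Write $\delta_x=\phi_A(x)-x$. We have
\[
\norm{\delta_x}\le2,\qquad\norm{\delta_x-\delta_y}\le2\norm{x-y},\qquad-\ip{x-y,\delta_x-\delta_y}\ge\tfrac12\norm{x-y}^2.
\]
Let each player consider the affine endomorphism $x\mapsto x+\eta^2\delta_x$. At a profile $(x,y)$, their two unilateral gains sum to
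\begin{align*}
&\eta^2\Big(-\eta\ip{\tilde F(y),\delta_x}-\ip{x-y,\delta_x-\delta_y}-\tfrac{\eta^2}2(\norm{\delta_x}^2+\norm{\delta_y}^2)\Big)\\
&\quad\ge\eta^2\Big(\eta\ip{\tilde F(y),y-\phi_A(y)}-2\eta\norm{x-y}+\tfrac12\norm{x-y}^2-4\eta^2\Big)\\
&\quad\ge\eta^3\big(\ip{\tilde F(y),y-\phi_A(y)}-6\eta\big).
\end{align*}
Under an $\eps$-LCE, the expectation of this sum is at most $2\eps=2\eta^4$. So the marginal distribution of $y$ satisfies \eqref{eq:single} with precision $8\eta$. As shown in Appendix~\ref{app:lower}, achieving this with probability $2/3-0.01$ takes $\Omega(d^2\log(1/\eta))=\Omega(d^2\log(1/\eps))$ evaluations. \qed

\end{document}
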